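\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\N}{\mathbf N}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\spn}{spn}

\begin{document}

\title[Ternary Forms, Class Numbers, Sharp Positivity Theorems]
{Ternary Quadratic Forms, Class Numbers \\ and Sharp Positivity Theorems.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t_S(n)$ be the number of solutions of
\[
n=\frac{x(x+1)}2+Sy^2+Sz^2,\qquad x,y,z\in\Z,\quad x\ge0.
\]
Berkovich and Jagy proved that $t_7(n)\le t_1(n)$, and the $S$-genus identity of Berkovich, Hanke and Jagy gives $t_S(n)\le t_1(n)$ for every $S$. We determine all positive ternary forms that are dominated in this way by the sum of three squares. A form that represents some $M\equiv1,2\pmod 4$ represents each such $M$ at most as often as $x^2+y^2+z^2$ does if and only if its discriminant is a square. We then improve the inequality by a power saving whose exponent is optimal for every one of these forms. For the original family we prove, uniformly in $S,X\ge1$, that
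\[
S^{-\ve}\Big(\frac1{\sqrt X}+\frac sS\Big)\ll\sup_{n\ge X}\frac{t_S(n)}{t_1(n)}\ll S^{\ve}\Big(\frac1{\sqrt X}+\frac sS\Big),
\]
where $s^2$ is the largest odd square dividing $S$. Moreover, $t_S(n)=t_1(n)$ for only finitely many pairs with $S\ge4$, $n\ge1$. Finally, we extend the $S$-genus identities to all $S$ and all $M$.
\end{abstract}

\maketitle

\section{Introduction}

We shall use the theta-functions
\[
\phi(q):=\sum_{n\in\Z}q^{n^2},\qquad \psi(q):=\sum_{n\ge0}q^{n(n+1)/2},
\]
and we write $P[q]$ for the set of power series without negative coefficients. For $S\in\N$ let $t_S(n)$ be the coefficient of $q^n$ in $\psi(q)\phi(q^S)^2$. Berkovich and Yesilyurt \cite{BeY} conjectured, and Berkovich and Jagy \cite{BJ} proved, the case $S=7$ of
\begin{equation}\label{pos}
\psi(q)\big(\phi(q)^2-\phi(q^S)^2\big)\in P[q].
\end{equation}

This is a statement about ternary quadratic forms. In this paper a form is always positive definite and has integer coefficients, but it need not be primitive. The discriminant $d(f)$ of a ternary form $f$ is half the determinant of its Hessian matrix. We write $R_f(M)$ for the number of representations of $M$ by $f$, and $\Aut(f)$ for the group of integral automorphs. We put $\theta_f(q):=\sum_{M\ge0}R_f(M)q^M$. For the sum of three squares we write $r_3(M)$ in place of $R_f(M)$. By a theorem of Gauss,
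\begin{equation}\label{gauss}
r_3(M)=12H(4M)-24H(M),
\end{equation}
where $H$ is the Hurwitz class number and $H(M)=0$ for $M\equiv1,2\pmod4$. If $f_S:=x^2+8Sy^2+8Sz^2$ and $M=8n+1$, then
\begin{equation}\label{dict}
2t_S(n)=R_{f_S}(M),\qquad 2t_1(n)=\tfrac13r_3(M)=4H(4M).
\end{equation}

For odd square free $S$, Berkovich and Jagy defined the $S$-genus to be the union of the genera of the forms $B(x,y)+2Sz^2$, where $B$ has discriminant $-8S$. They conjectured that
\begin{equation}\label{sgen}
\sum_{f\in S\text{-genus}}\frac{48R_f(M)}{|\Aut(f)|}=r_3(M),\qquad M\equiv1,2\pmod4,
\end{equation}
along with a twisted version. Both were proved by Berkovich, Hanke and Jagy \cite{BHJ}. Keeping only the term $f=x^2+2Sy^2+2Sz^2$, one obtains \eqref{pos} for odd square free $S$. It then holds for all $S$, because $t_{kS}(n)\le t_S(n)$ whenever $k$ is a sum of two squares.

We ask which forms satisfy an inequality of this kind, how far the inequality is from equality, and what becomes of \eqref{sgen} without the restrictions on $S$ and $M$. The first question is settled by

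\begin{theorem}\label{t1}
Let $f$ and $g$ be ternary forms.

{\rm(i)} If $d(f)$ is a square, then
\begin{equation}\label{main}
R_f(M)\le12H(4M)\quad\text{for all }M\in\N.
\end{equation}
If $f$ is also anisotropic over $\Q_2$, then $R_f(M)\le r_3(M)$ for all $M$.

{\rm(ii)} Suppose that $d(f)d(g)$ is not a square. Then, for every $C>0$, each residue class that contains a value of $f$ contains infinitely many $M$ with $R_f(M)>CR_g(M)$.
\end{theorem}

\begin{cor}\label{c1}
Let $f$ be a ternary form and let $B$ be a binary form.

{\rm(a)} Suppose that $f$ represents an integer congruent to $1$ or $2$ modulo $4$. Then $R_f(M)\le r_3(M)$ for all $M\equiv1,2\pmod4$ if and only if $d(f)$ is a square.

{\rm(b)} $\phi(q)^3-\theta_f(q)\in P[q]$ if and only if $d(f)$ is a square and $f$ is anisotropic over $\Q_2$.

{\rm(c)} $\psi(q)(\phi(q)^2-\theta_B(q))\in P[q]$ if and only if the discriminant of $B$ is minus a square.
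\end{cor}

The constant $12$ in \eqref{main} is attained infinitely often. For all but finitely many forms, however, much more is true once $M$ is large. Let $\mu(f)$ be the least $\mu$ such that the integer vectors $v$ with $f(v)\le\mu$ span $\Q^3$. Throughout, $\ve$ is an arbitrary positive number, and implied constants depend at most on $\ve$.

\begin{theorem}\label{t2}
If $d(f)$ is a square, then for all $M\in\N$
\begin{equation}\label{decay}
R_f(M)\ll\min(M,\mu(f))^{-\frac12+\ve}\,H(4M).
\end{equation}
The exponent is optimal for every $f$, since $R_f(M)\gg M^{-\frac12-\ve}H(4M)$ at $M=\mu(f)$.
\end{theorem}

For the forms in \eqref{pos} we find the true size of the saving in every range.

\begin{theorem}\label{t3}
Let $s^2$ be the largest odd square dividing $S$. For all $S\in\N$ and $X\ge1$,
\begin{equation}\label{range}
S^{-\ve}\Big(\frac1{\sqrt X}+\frac sS\Big)\ll\sup_{n\ge X}\frac{t_S(n)}{t_1(n)}\ll S^{\ve}\Big(\frac1{\sqrt X}+\frac sS\Big).
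\end{equation}
The equation $t_S(n)=t_1(n)$ has only finitely many solutions $(S,n)$ with $S\ge4$ and $n\ge1$. It has infinitely many for each of $S=1,2,3$.
\end{theorem}

The last theorem requires some notation. For $N\in\N$ let $\mathcal G(N)$ be the set of classes of forms $v^T\adj(G)v$. Here $G$ runs through the positive definite symmetric $3\times3$ integer matrices of determinant $N$, and $\adj(G)=NG^{-1}$. These forms have discriminant $4N^2$. Put $\epsilon(f,p)=1$ if $f$ is isotropic over $\Q_p$ and $\epsilon(f,p)=-1$ otherwise, and let $\epsilon(f,w):=\prod_{p|w}\epsilon(f,p)$.

Write a negative discriminant as $\Delta=DF^2$ with $D$ fundamental, and let $\chi=(D|\cdot)$. We define $\lambda_b(\Delta)$ to be multiplicative in $b$, with
\begin{equation}\label{lam}
\lambda_{p^j}(\Delta)=\lambda(j,m):=
\begin{cases}
p^{j/2},& j<2m,\ j\text{ even},\\
0,& j<2m,\ j\text{ odd},\\
p^m\chi(p)^{j-2m},& j\ge2m,
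\end{cases}
\end{equation}
where $p^m\|F$ and $0^0=1$. For square free $b$ this is the Kronecker symbol $(\Delta|b)$.

\begin{theorem}\label{t4}
Let $N=uw$, where $w$ is odd and $\gcd(u,w)=1$. For every $M\in\N$,
\begin{equation}\label{ident}
\begin{split}
4\sum_{f\in\mathcal G(N)}\epsilon(f,w)\frac{R_f(M)}{|\Aut(f)|}
&=\sum_{e^2|u,\ l|w}e^2l\,\lambda_{w/l}(-4M')H(4M')\\
&\quad-2\sum_{e^2|w,\ l|u}e^2l\,\lambda_{u/l}(-M')H(M'),
\end{split}
\end{equation}
where $M'=M/(el)^2$. Terms with $M'\notin\Z$ are omitted, and so are terms of the last sum with $M'\equiv1,2\pmod4$. In particular, for every $N$ and every $M\equiv1,2\pmod4$,
\begin{equation}\label{ident2}
\sum_{f\in\mathcal G(N)}\frac{48R_f(M)}{|\Aut(f)|}=\sum_{e^2|\gcd(M,N)}e^2\,r_3\Big(\frac M{e^2}\Big).
\end{equation}
\end{theorem}

The theorem of \cite{BHJ} is the case $N=2S$, with $S$ odd and square free, $M\equiv1,2\pmod4$ and $w|M$. Theorem 1.2 of \cite{BJ} is contained in the case $N=14$.

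We add some comments on earlier work. Class number formulas for the average over a single genus are known for several families of forms. See Kane, Kim and Varadharajan \cite{KKV}, Luo and Zhou \cite{LZ}, and Luo, Wang and Zhou \cite{LWZ}. The last paper allows higher prime powers in the level, for primitive forms whose discriminant is locally extremal for their level. The set $\mathcal G(N)$ is subject to no such condition. We do not split it into genera, but use the passage from ternary to binary forms that goes back to Gauss \cite{Gau}.

Part (i) of Theorem \ref{t1} is a short deduction from Eichler's embedding formula. Part (ii) uses averaging over progressions, a device familiar from the study of extreme values of $L(1,\chi)$ \cite{BCE}.

The closest predecessor of Theorem \ref{t2} is due to Richard \cite{Ric}. He showed that the proportion of CM points with a given supersingular reduction modulo $p$ tends to zero as $p$ and the discriminant grow, the conductor being prime to $p$. This concerns a special family of forms with square discriminant. We follow his plan of slicing the ellipsoid when $M$ is small and using the Iwaniec--Duke bound when $M$ is large.

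Our upper bounds in \eqref{decay} and \eqref{range} use Siegel's lower bound for class numbers, so we do not obtain effective constants. For the same reason we do not list the exceptional pairs in Theorem \ref{t3}. One of them is given by $t_9(24)=t_1(24)=8$.

Section 2 collects classical formulas. Theorem \ref{t1} and its corollary are proved in Section 3, Theorem \ref{t2} in Section 4, and Theorem \ref{t3} in Section 5. Section 6, which depends only on Section 2, contains the proof of Theorem \ref{t4}.

\section{Hurwitz class numbers and Siegel's weighted average.}

Let $\Delta=DF^2$ and $\chi$ be as in \eqref{lam}. Let $B$ run through the $SL_2(\Z)$-classes of binary forms with discriminant $\Delta$, and let $\Aut^+(B)$ be the group of proper automorphs. By \cite[Proposition 3]{Zag},
\begin{equation}\label{rho}
\sum_B\frac{R_B(b)}{|\Aut^+(B)|}=\sum_{j|b}\lambda_j(\Delta),\qquad b\in\N.
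\end{equation}
Comparing the residues of the two Dirichlet series gives the class number formula
\begin{equation}\label{cnf}
H(|\Delta|)=\frac{\sqrt{|\Delta|}}\pi\prod_pL_p,\qquad
L_p:=\sum_{0\le e<m}p^{-e}+\frac{p^{-m}}{1-\chi(p)/p},
\end{equation}
where $p^m\|F$. The factor $L_p$ is non-decreasing in $m$, and so $L_p\ge p/(p+1)$.

When the prime $p$ is understood, we write $[m]:=1+p+\dots+p^m$ and $[-1]:=0$. Then \eqref{cnf} yields
\begin{equation}\label{hm}
H(|\Delta|)=H(|D|)\prod_{p^m\|F}h_m,\qquad h_m:=[m]-\chi(p)[m-1].
\end{equation}
Note that $p^m\le h_m\le3p^m$. Hence Siegel's theorem gives
\begin{equation}\label{siegel}
M^{\frac12-\ve}\ll H(4M)\ll M^{\frac12+\ve}.
\end{equation}
From now on $D,F,\chi,L_p$ refer to $\Delta=-4M$.

Let $r(\gen f,M)$ and $r(\spn f,M)$ be the averages of the representation numbers over the genus and over the spinor genus of a ternary form $f$, with weights $1/|\Aut|$. Siegel's formula reads
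\begin{equation}\label{sw}
r(\gen f,M)=4\pi\sqrt{\frac M{d(f)}}\,\prod_p\beta_p(f,M),
\end{equation}
where
\[
\beta_p(f,M):=\lim_{k\to\infty}p^{-2k}\,|\{v\bmod p^k:f(v)\equiv M\bmod p^k\}|.
\]
If $d(f)$ is a square and $p\nmid2d(f)$, then $f$ is equivalent to $x^2+y^2+z^2$ over $\Z_p$. In that case \cite[Lemma 4.1]{BHJ} gives
\begin{equation}\label{good}
\beta_p(f,M)=(1-p^{-2})L_p.
\end{equation}

\section{Ternary forms with square discriminant.}

We begin with Theorem \ref{t1}(i). Consider a definite quaternion algebra over $\Q$, and let $\mathcal R$ be the set of primes at which it ramifies. For a maximal order $O$, let $R_O(M)$ be the number of elements of $O$ with reduced trace $0$ and reduced norm $M$. We use Eichler's embedding formula as given in \cite{LSZ} (see also \cite[Section 3]{LZ}). In view of \eqref{hm}, it states that
\begin{equation}\label{eich}
\sum_O\frac{R_O(M)}{|\Aut(O)|}=H(4M)\prod_{p\in\mathcal R}\gamma_p,\qquad
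\gamma_p:=\frac{1-\chi(p)}{2h_m},\quad p^m\|F.
\end{equation}
The sum is over the isomorphism classes of maximal orders, and $\Aut(O)$ is the group of ring automorphisms. Clearly $0\le\gamma_p\le1$. For $\mathcal R=\{2\}$ the only term is the Hurwitz order, so that
\begin{equation}\label{hur}
r_3(M)=24\gamma_2H(4M).
\end{equation}

Let $d(f)$ be a square. Over $\Q$ the form $f$ is equivalent to $ax^2+by^2+abz^2$ for some $a,b>0$. This is the reduced norm on the pure quaternions of the algebra $(-a,-b)_\Q$, and $\mathcal R$ is the set of primes at which $f$ is anisotropic. Let $v_1,v_2,v_3$ be the pure quaternions corresponding to a basis of $\Z^3$. All $v_i^2$ and $v_iv_j+v_jv_i$ are integers, because $f$ has integer coefficients. Therefore $1$, the $v_i$, the $v_iv_j$ and $v_1v_2v_3$ span a ring over $\Z$. This ring is an order, and it lies in a maximal order $O$. By \eqref{eich},
\begin{equation}\label{oneterm}
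R_f(M)\le R_O(M)\le|\Aut(O)|\,H(4M)\prod_{p\in\mathcal R}\gamma_p.
\end{equation}

Every automorphism of $O$ is a conjugation. So $\Aut(O)$ acts faithfully, by rotations, on the lattice of pure elements of $O$. A finite subgroup of $SL_3(\Z)$ has order at most $12$, unless it is conjugate over $\Q$ to the group of $24$ rotations of the cube. The only quadratic forms invariant under that group are the multiples of $x^2+y^2+z^2$, which are anisotropic over $\Q_2$. Thus $|\Aut(O)|\le24$ in all cases, and $|\Aut(O)|\le12$ if $2\notin\mathcal R$.

If $2\notin\mathcal R$, then \eqref{oneterm} gives \eqref{main}. If $2\in\mathcal R$, then \eqref{oneterm} and \eqref{hur} give $R_f(M)\le r_3(M)$, and \eqref{main} follows from \eqref{gauss}. This proves (i).

For $\mathcal R=\{3\}$ the sum \eqref{eich} again has one term. The order has $12$ automorphisms, and its pure elements carry the form $f=x^2+xy+y^2+3z^2$. Hence
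\[
R_f(M)=12H(4M),\qquad M\equiv1\pmod3.
\]
So \eqref{main} is sharp. By \eqref{gauss}, this example also shows that no further residue class modulo a power of $2$ can be admitted in Corollary \ref{c1}(a).

We turn to (ii). Let $\nu_f(r,Q)$ be the number of solutions of $f(v)\equiv r\pmod Q$. Counting lattice points in an ellipsoid, we have for fixed $r$ and $Q$
\begin{equation}\label{count}
\sum_{\substack{M\le Y\\ M\equiv r\bmod Q}}R_f(M)=\Big(c_f\frac{\nu_f(r,Q)}{Q^3}+o(1)\Big)Y^{3/2},\qquad Y\to\infty,
\end{equation}
where $c_f>0$ depends only on $f$. Suppose that $\nu_f(r_0,Q_0)>0$, and that $R_f(M)\le CR_g(M)$ for all large $M\equiv r_0\pmod{Q_0}$.

Let $\mathcal P$ be a finite set of primes $p\nmid2Q_0$ with $(d(f)d(g)|p)=-1$. Choose $r\equiv r_0\pmod{Q_0}$ with $(-rd(f)|p)=1$ for all $p\in\mathcal P$. For these primes $\nu_f(r,p)=p^2+p$, while $\nu_g(r,p)=p^2-p$. We apply \eqref{count} to both forms, with $Q=Q_0\prod_{p\in\mathcal P}p$, and obtain
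\[
c_f\,\nu_f(r_0,Q_0)\prod_{p\in\mathcal P}\frac{p+1}{p-1}\le C\,c_g\,\nu_g(r_0,Q_0).
\]
Since $d(f)d(g)$ is not a square, the sum of $1/p$ over the admissible primes diverges. So the left side is unbounded as $\mathcal P$ grows. This contradiction proves (ii).

Corollary \ref{c1}(a) now follows from \eqref{gauss}, with $g=x^2+y^2+z^2$. For (b) we need one more observation. If $f$ is isotropic over $\Q_2$, then it represents $-1$ over $\Q_2$. By approximation and scaling it represents an integer $4^a(8b+7)$, and there $r_3$ vanishes.

The condition in (c) is necessary by (ii), applied to $x^2+8B(y,z)$ and $f_1$ on the class $1$ modulo $8$. Conversely, if it holds, then $B=SB_0$, where $B_0$ is primitive and corresponds to an invertible ideal of an order in $\Q(i)$. This ideal generates a principal ideal of $\Z[i]$ with the same norm. Hence $B_0$ is the restriction of $y^2+z^2$ to a sublattice, so $\phi(q^S)^2-\theta_B(q)\in P[q]$. It remains to apply \eqref{pos}.

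\section{Ternary forms with large discriminant.}

Here we prove Theorem \ref{t2}. We need the bound of Iwaniec \cite{Iw} and Duke \cite{Du} with polynomial dependence on the form. Estimates of this kind are in \cite{Bl}, \cite{Ric}, \cite{Wa2}. It matters for us that $M$ may contain arbitrary powers of the primes dividing $d(f)$, so we derive the version we use.

\begin{lemma}\label{l1}
There is an absolute constant $C$ such that, for all ternary forms $f$ and all $M\in\N$,
\[
a(M):=R_f(M)-r(\spn f,M)\ll d(f)^CM^{7/15}.
\]
\end{lemma}

To prove this we may assume that $f$ is primitive. Its level $Q$ satisfies $4\le Q\le4d(f)$. By \cite{SP1}, the series $\sum a(M)q^M$ is a cusp form of weight $3/2$ and level $Q$, with real character, orthogonal to the unary theta series. Waibel \cite[Theorem 1]{Wa2} bounds its Petersson norm by $O(Q^{1/2+\ve})$. Together with \cite[Theorem 1]{Wa1}, as restated in \cite[Section 2]{Wa2}, this gives for square free $t$ and all $j\in\N$
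\begin{equation}\label{wai}
a(tj^2)\ll Q^{\frac12}\big((tj^2)^{\frac{13}{28}}+t^{\frac14}j\big)(tjQ)^\ve,\qquad\text{and so}\qquad a(tj^2)\ll Q\,j^2\,t^{\frac7{15}}.
\end{equation}

We must improve the dependence on $j$. By the Shimura correspondence \cite{Sh}, \cite{Ci}, there is a Dirichlet character $\xi_t$ such that
\[
\Phi(z):=\sum_{k\ge1}A(k)e^{2\pi ikz},\qquad A(k):=\sum_{j|k}\xi_t(k/j)\,a(tj^2),
\]
is a cusp form of weight $2$ on $\Gamma_0(Q)$. Let $\|\Phi\|^2$ be the integral of $|\Phi(x+iy)|^2\,dx\,dy$ over a fundamental domain. Petersson's formula with Weil's bound \cite[Corollary 14.24]{IK} gives
\begin{equation}\label{pet}
A(k)\ll\|\Phi\|\,k^{\frac34}(kQ)^\ve.
\end{equation}

Next we bound $\|\Phi\|$ by the first coefficients of $\Phi$. Choose representatives $\gamma$ of $\Gamma_0(Q)\backslash SL_2(\Z)$ whose bottom rows have entries between $1$ and $Q$. Then $\|\Phi\|^2$ is the integral of $\Psi:=\sum_\gamma|(\Phi|_2\gamma)|^2$ over the standard fundamental domain of $SL_2(\Z)$. The function $\Psi$ has period $1$. By Parseval's identity, its mean over $x$ is a combination of the functions $e^{-4\pi jy/Q}$, $j\ge1$, with non-negative coefficients. So the region $y>2Q$ contributes no more than the region $Q<y\le2Q$.

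If $z$ lies in the standard domain and $y\le2Q$, then $\operatorname{Im}\gamma z\ge y/(3Qy)^2\ge Q^{-6}$. Consequently,
\[
\|\Phi\|^2\le2\int_{Q^{-6}}^\infty\int_0^1|\Phi|^2\,dx\,dy\le\sum_{k\ge1}|A(k)|^2e^{-k/Q^6}.
\]
By \eqref{pet}, the terms with $k>C_0Q^7$ contribute at most $\frac12\|\Phi\|^2$, provided the absolute constant $C_0$ is large. We estimate the other terms by \eqref{wai} and find that $\|\Phi\|\ll Q^{C_1}t^{7/15}$, with $C_1$ absolute. M\"obius inversion and \eqref{pet} now give
\[
|a(tk^2)|\le\sum_{j|k}|A(j)|\ll Q^{C_1+1}\,t^{\frac7{15}}k^{\frac45}.
\]
Since $\frac45<\frac{14}{15}$, the lemma is proved.

All spinor genera in a genus have the same mass. By a theorem of Kneser \cite{Kn} (see also \cite{SP2}), for a given $M$ at least half of them have the same average as the spinor genus of $f$. Hence
\begin{equation}\label{spn}
r(\spn f,M)\le2\,r(\gen f,M).
\end{equation}

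Now let $d(f)$ be a square and put $\mu=\mu(f)$. We take $f$ to be Minkowski reduced. Its diagonal coefficients are then the successive minima $\mu_1\le\mu_2\le\mu$, and $2\mu_1\mu_2\mu\le d(f)\le4\mu^3$. By Lemma \ref{l1}, \eqref{spn} and \eqref{siegel}, there is an absolute constant $C_2\ge1$ such that
\begin{equation}\label{large}
R_f(M)\le2\,r(\gen f,M)+O\big(\mu^{-1}H(4M)\big),\qquad M\ge\mu^{C_2}.
\end{equation}
Let $B(x,y):=f(x,y,0)$ have discriminant $-\Delta_0$. Then $\Delta_0\le4\mu_1\mu_2$, so that
\begin{equation}\label{nu}
d(f)/\Delta_0\ge\mu/2.
\end{equation}

We first treat $M\le\mu^{C_2}$. Recall that a binary form represents a positive integer $b$ at most $6\tau(b)$ times, where $\tau$ is the divisor function. If $M<\mu$, all solutions of $f(v)=M$ lie in a plane, so $R_f(M)\le6\tau(M)$. If $M\ge\mu$, we complete the square:
\[
\Delta_0^2f(x,y,z)=B(\Delta_0x+\alpha z,\Delta_0y+\alpha'z)+\Delta_0d(f)z^2,\qquad\alpha,\alpha'\in\Z.
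\]
By \eqref{nu}, a solution has $|z|\le\sqrt{2M/\mu}$. For each $z$ the form $B$ must take a prescribed value not exceeding $16M^5$. In both cases
\[
R_f(M)\ll M^\ve\big(1+\sqrt{M/\mu}\,\big).
\]
Together with \eqref{siegel}, this proves \eqref{decay} for $M\le\mu^{C_2}$.

For larger $M$ we must bound $r(\gen f,M)$ without losing a factor $M^\ve$. Write
\[
\beta_p(f,M)=\sum_{k\ge0}\ \sum_{t\in(\Z/p^k\Z)^\times}e^{-2\pi itM/p^k}\,\mathfrak g(t,p^k),\qquad
\mathfrak g(t,p^k):=p^{-3k}\sum_{v\bmod p^k}e^{2\pi itf(v)/p^k}.
\]
Let $a_1\le a_2\le a_3$ be the exponents of $p$ in the elementary divisors of the Hessian matrix $A_f$. Squaring and differencing, we have
\[
|\mathfrak g(t,p^k)|^2\le p^{-3k}\,|\{v\bmod p^k:A_fv\equiv0\bmod p^k\}|=\prod_{i=1}^3\min(1,p^{a_i-k}).
\]
The $k$th term of the series is therefore at most $p^{(a_1+a_2)/2}\min(1,p^{(a_3-k)/2})$ in absolute value. It follows that
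\[
\beta_p(f,M)\le(a_3+4)\,p^{(a_1+a_2)/2}.
\]

We use this for $p|2d(f)$, and \eqref{good} for the other primes. The product $\prod_pp^{a_1+a_2}$ is the greatest common divisor of the $2\times2$ minors of $A_f$, and $\Delta_0$ is one of these minors. So \eqref{sw}, \eqref{cnf}, \eqref{nu} and the bound $L_p\ge2/3$ give
\[
r(\gen f,M)\ll d(f)^\ve\sqrt{\frac{\Delta_0}{d(f)}}\,H(4M)\ll\mu^{-\frac12+3\ve}H(4M).
\]
With \eqref{large}, this proves \eqref{decay} in the remaining range. The last assertion of Theorem \ref{t2} follows from $R_f(\mu)\ge2$ and \eqref{siegel}.

We remark that \eqref{main} and \eqref{decay} give bounds for every ternary form $f$. Indeed, if $d$ is the square free part of $d(f)$, then the form $df$ has square discriminant, and $R_f(M)=R_{df}(dM)$.

\section{Ternary forms with discriminant $256S^2$.}

In this section we prove Theorem \ref{t3}. We have $M=8n+1$, $d(f_S)=256S^2$ and $\mu(f_S)=8S$. As usual, $\omega(S)$ is the number of primes dividing $S$.

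For any $y,z$ and $k\ge3$, the congruence $f_S(x,y,z)\equiv M\pmod{2^k}$ has four solutions $x$. So $\beta_2(f_S,M)=4$. Also $L_2=1$, and \eqref{cnf}, \eqref{sw}, \eqref{good} give
\begin{equation}\label{genS}
\frac{r(\gen f_S,M)}{4H(4M)}=2^{-v_2(S)}\prod_{\substack{p^v\|S\\ p>2}}\kappa_p(v,M),\qquad
\kappa_p(v,M):=\frac{\beta_p(x^2+p^vy^2+p^vz^2,M)}{p^v(1-p^{-2})L_p}.
\end{equation}

\begin{lemma}\label{l2}
For odd $p$ and $v\ge0$ we have $\kappa_p(v,M)\le\min(1,3p^{-\lceil v/2\rceil})$. If $p^v>3$, then $\kappa_p(v,M)\le\frac13$.
\end{lemma}

Indeed, $\kappa_p(0,M)=1$. Next, \cite[Lemma 6.3]{BHJ} states that
\[
\sum_\alpha\frac{p+(-\alpha|p)}{2p}\,\beta_p(\alpha x^2+\alpha py^2+pz^2,M)=\beta_p(x^2+y^2+z^2,M),
\]
where $\alpha$ runs through the two square classes of $p$-adic units. The term $\alpha=1$ gives $\kappa_p(1,M)\le2/(p+(-1|p))$, which settles $v=1$.

Let $v\ge2$. If $p^2\nmid M$, then the numerator of $\kappa_p$ is at most $2$, and $\kappa_p(v,M)\le3p^{-v}$. If $p^2|M$, then $p|x$, and the numerator is $p$ times that of $\kappa_p(v-2,M/p^2)$. Since $L_p$ is non-decreasing in $m$, we get $\kappa_p(v,M)\le p^{-1}\kappa_p(v-2,M/p^2)$. The lemma follows by induction.

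We now prove the upper bound in \eqref{range}. By \eqref{genS} and Lemma \ref{l2},
\[
r(\gen f_S,M)\le4\cdot3^{\omega(S)}\,\frac sS\,H(4M).
\]
So \eqref{large} and \eqref{dict} give $t_S(n)/t_1(n)\ll S^\ve s/S$ when $M\ge(8S)^{C_2}$.

For smaller $M$ we use the congruence $x^2\equiv M\pmod S$. If $p^v$ divides $x^2-x_0^2$, then $p^{\lceil v/2\rceil}$ divides $x-x_0$ or $x+x_0$. Also, the odd number $M$ has at most four square roots modulo any power of $2$. Hence $x$ lies in one of at most $2^{\omega(S)+1}$ classes modulo $S/s$. Each $x$ leaves $O(M^\ve)$ choices for $(y,z)$, and so
\[
R_{f_S}(M)\ll(MS)^\ve\Big(1+\frac sS\sqrt M\Big).
\]
With \eqref{siegel}, this gives the required bound when $M\le(8S)^{C_2}$.

For the lower bound, denote the supremum in \eqref{range} by $\sigma_0$. By \eqref{hm}, $H(4s^2M)\le3^{\omega(s)}sH(4M)$. So for all large $M\equiv1\pmod8$,
\[
R_{f_{S/s^2}}(M)\le R_{f_S}(s^2M)\le4\sigma_0H(4s^2M)\le\sigma_0\,3^{\omega(s)}s\,R_{f_1}(M).
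\]
We sum over $M\le Y$. The two ends then count lattice points with $x$ odd in ellipsoids whose volumes have ratio $s^2/S$. Letting $Y\to\infty$, we get $\sigma_0\ge3^{-\omega(s)}s/S$. This suffices when $X>S^2$.

If $X\le S^2$, choose a triangular number $n$ with $X\le n\le3X$. Then $t_S(n)\ge1$ and $t_1(n)\ll S^\ve\sqrt X$, so that $\sigma_0\gg S^{-\ve}X^{-1/2}$ as well. The proof of \eqref{range} is complete.

It remains to discuss equality. By Theorem \ref{t2} there is an $n_0$ such that $t_S(n)<t_1(n)$ whenever $S,n\ge n_0$. If $1\le n<n_0\le S$, then $t_S(n)\le1$, while $t_1(n)=2H(4M)\ge2$. So it is enough to treat each fixed $S\ge4$. By Lemma \ref{l1} and \eqref{siegel}, we need only show that
\begin{equation}\label{twothirds}
r(\spn f_S,M)\le\tfrac23\cdot4H(4M).
\end{equation}

If $S\ne6$, then $4|S$ or $p^v\|S$ for some odd $p^v>3$. By Lemma \ref{l2} the ratio in \eqref{genS} is at most $\frac13$, and \eqref{twothirds} follows from \eqref{spn}.

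If $S=6$, that ratio is at most $\frac12$, and we check that the genus of $f_6=x^2+48y^2+48z^2$ is a single spinor genus. The lattice $\Z_p^3$ is preserved by the reflection in $(1,0,0)$, and by the reflections in the vectors $(0,y,z)$ with $y^2+z^2\in\Z_p^\times$. For odd $p$, the spinor norms of products of two such reflections include all units. For $p=2$ they include the square classes of $5$ and $48$, which generate the units modulo squares. By \cite[102:9]{OM} there is only one spinor genus, and \eqref{twothirds} holds.

Finally, let $S\le3$. The case $S=1$ is trivial. For $S=2$ we combine $2\phi(q^2)^2=\phi(q)^2+\phi(-q)^2$ with Jacobi's identity
\[
\psi(q)\phi(-q)^2=\sum_{k\ge0}(-1)^k(2k+1)q^{k(k+1)/2}.
\]
If $8n+1=p^2$ for a prime $p\equiv1\pmod4$, then $2t_2(n)=t_1(n)+p$ and $t_1(n)=2H(4p^2)=p$. Hence $t_2(n)=t_1(n)$. For $S=3$, the series in \eqref{pos} equals $4q\psi(q^3)\psi(q^6)\phi(q)$ by \cite[(2.10)]{BJ}. It has no terms with $3|n$. Theorem \ref{t3} is proved.

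\section{$S$-genus for arbitrary $S$.}

We now prove Theorem \ref{t4}. Let $T(M)$ be the sum over $f$ in \eqref{ident}, and let $T^*(M)$ be the same sum with only primitive representations counted. Thus
\begin{equation}\label{prim}
T(M)=\sum_{i^2|M}T^*(M/i^2).
\end{equation}

The number $T^*(M)$ is a sum over the $GL_3(\Z)$-classes of pairs $(G,v)$, where $\det G=N$, the vector $v$ is primitive and $v^T\adj(G)v=M$. Each class contributes its sign divided by the order of its stabilizer. We may take $v=(0,0,1)^T$. Then
\[
G=\begin{bmatrix}B&y\\ y^T&c\end{bmatrix},\qquad\det B=M,\qquad cM-y^T\adj(B)y=N.
\]
So $G$ is determined by a binary form $B$ with discriminant $-4M$ and a vector $y\in\Z^2$ with $y^T\adj(B)y\equiv-N\pmod M$. Every such pair $(B,y)$ occurs. The remaining equivalences are
\[
(B,y)\mapsto\big(\gamma^TB\gamma,\ \gamma^T(y+Bx)\big),\qquad\gamma\in GL_2(\Z),\quad x\in\Z^2.
\]
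The translations act freely, $B\Z^2$ has index $M$ in $\Z^2$, and $\adj(B)$ is equivalent to $B$. Hence the $GL_2(\Z)$-class of $B$ carries the total weight $M\delta_B/|\Aut(B)|$, where $\delta_B$ is the density of the $y\in\Z^2$ with $B(y)\equiv-N\pmod M$.

The sign depends only on $B$. Indeed, if $b$ is any non-zero value of $B$, then $G$ is rationally equivalent to $\operatorname{diag}(b,bM,NM)$. In terms of the Hilbert symbol, this gives
\[
\epsilon(f,p)=\eta_p(b),\qquad\eta_p(x):=(-M,-Nx)_p.
\]
Put $\varphi(b):=\prod_{p|w}\eta_p(b)$ if $b\equiv-N\pmod M$, and $\varphi(b):=0$ otherwise. Let $\rho(b)$ denote the sum \eqref{rho} for $\Delta=-4M$. The ellipse $B(y)\le1$ has area $\pi/\sqrt M$, and passing to $SL_2(\Z)$-classes introduces a factor $\frac12$. Therefore
\begin{equation}\label{res}
T^*(M)=\frac{M^{3/2}}{2\pi}\lim_{\sigma\to1^+}(\sigma-1)\sum_{b\ge1}\frac{\rho(b)\varphi(b)}{b^\sigma}.
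\end{equation}

Let $\mathcal P$ be any finite set of primes containing the prime divisors of $2MN$. Write $b=b_1b_2$, where $b_1$ is composed of primes in $\mathcal P$ and $b_2$ is prime to them. For fixed $b_1$, we expand $\varphi(b_1b_2)$ in Dirichlet characters $\xi(b_2)$ to the modulus $8M\prod_{p\in\mathcal P}p$. The series
\[
\sum_{b_2}\rho(b_2)\xi(b_2)b_2^{-\sigma}=L(\sigma,\xi)L(\sigma,\xi\chi)
\]
has a pole at $\sigma=1$ only when $\xi$ is principal or is induced by $\chi$. In both cases the residue is
\[
\mathfrak r:=L(1,\chi)\prod_{p\in\mathcal P}\Big(1-\frac1p\Big)\Big(1-\frac{\chi(p)}p\Big).
\]
The coefficients of the expansion are bounded, and $\sum\rho(b_1)/b_1$ converges. So the limit in \eqref{res} equals
\[
\mathfrak r\sum_{b_1}\frac{\rho(b_1)}{b_1}\ \operatorname*{mean}_{b_2}\ \varphi(b_1b_2)\big(1+\chi(b_2)\big).
\]

Since $(-M,-Nb)_\infty=-1$, Hilbert reciprocity gives $\chi(b_2)=-\prod_{p\in\mathcal P}\eta_p(b)$. Moreover, $b_1^{-1}\prod_{p\in\mathcal P}(1-1/p)$ is the Haar measure of the set $b_1\prod_{p\in\mathcal P}\Z_p^\times$ in $\prod_{p\in\mathcal P}\Z_p$. The limit is thus a difference of two products of $p$-adic integrals. With $k=v_p(M)$ and $m=v_p(F)$, define
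\begin{align*}
U_p(M)&:=p^{m+k}\Big(1-\frac{\chi(p)}p\Big)\int_{-N+p^k\Z_p}\rho\big(p^{v_p(x)}\big)\,dx,\\
V_p(M)&:=p^{m+k}\Big(1-\frac{\chi(p)}p\Big)\int_{-N+p^k\Z_p}\rho\big(p^{v_p(x)}\big)\eta_p(x)\,dx.
\end{align*}
As $2\sqrt M\,L(1,\chi)=\pi FH(|D|)$, formula \eqref{res} becomes
\begin{equation}\label{prod}
4T^*(M)=H(|D|)\Big(\prod_{p\nmid w}U_p(M)\prod_{p|w}V_p(M)-\prod_{p\nmid w}V_p(M)\prod_{p|w}U_p(M)\Big),
\end{equation}
with $p$ running through $\mathcal P$.

We now fix $p$ and abbreviate $\chi(p)$ to $\chi$. Put $a=v_p(N)$ and $\delta=v_p(D)$. Let $r=m$ for odd $p$ and $r=m-1$ for $p=2$, so that $k=2r+\delta$.

\begin{lemma}\label{l3}
We have
\begin{align}
\sum_{0\le i\le k/2}U_p(M/p^{2i})&=\sum_{0\le2e\le\min(a,k)}p^{2e}h_{m-e},\label{Usum}\\
\sum_{0\le i\le k/2}V_p(M/p^{2i})&=p^{m-r}\sum_{0\le l\le\min(a,r)}p^l\lambda(a-l,r-l)h_{r-l}.\label{Vsum}
\end{align}
\end{lemma}

Replacing $M$ by $M/p^2$ lowers $m$ and $r$ by one, and leaves $a,\delta,\chi,\eta_p$ unchanged. If $\delta>0$, then $\chi=0$ and $k$ is $2m$ or $2m+1$. If $\delta=0$, then $k=2r\le2m$.

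We start with \eqref{Usum}. Since $\rho(p^{v_p(x)})=\sum_{j\le v_p(x)}\lambda(j,m)$, we have
\[
p^k\int_{-N+p^k\Z_p}\rho\big(p^{v_p(x)}\big)\,dx=\sum_{j\le\min(a,k)}\lambda(j,m)+\sum_{j>k}\lambda(j,m)p^{k-j},
\]
where the second sum is present only if $a\ge k$. By \eqref{lam},
\begin{equation}\label{Uval}
U_p(M)=\sum_{0\le2e\le\min(a,k)}p^{m+e}\Big(1-\frac\chi p\Big)+E.
\end{equation}
Here $E=0$ unless $\delta=0$ and $a\ge k$. In that case $E=\chi p^{k-1}$ for odd $p$, and $E=2^k$ for $p=2$.

Subtract from the right side of \eqref{Usum} the same expression for $M/p^2$, taken to be zero if $k<2$. An index $e<\lfloor k/2\rfloor$ contributes
\[
p^{2e}(h_{m-e}-h_{m-e-1})=p^{m+e}(1-\chi/p).
\]
The index $e=\lfloor k/2\rfloor$, if it occurs, contributes $p^{2e}h_{m-e}$. For this index $m-e=0$, except that $m-e=1$ when $p=2$ and $\delta=0$. In each case the contribution equals $p^{m+e}(1-\chi/p)+E$. The difference therefore agrees with \eqref{Uval}, and \eqref{Usum} follows by telescoping.

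Next we show that $V_p(M)=p^{m-r}W(a,r)$, where
\begin{equation}\label{W}
W(a,r):=\begin{cases}
p^r(1-\chi/p)\,[\lfloor a/2\rfloor],& a<2r,\ \text{ or }a=2r\text{ and }\chi=0,\\
0,& a>2r\text{ and }\chi=0,\\
\chi^ac_r,& a\ge2r\text{ and }\chi\ne0,
\end{cases}
\end{equation}
and
\[
c_r:=p^r[r]-p^{r-1}[r-1]=p^{2r}+p^{2r-1}-p^{r-1}.
\]

The character $(-M,\cdot)_p$ has conductor $p^\delta$. If $a<k$, the domain of integration is $-N(1+p^{k-a}\Z_p)$. Then $V_p(M)=U_p(M)$ if $k-a\ge\delta$, that is, if $a\le2r$, and $V_p(M)=0$ otherwise. If $a\ge k$, the domain is $p^k\Z_p$. When $\delta>0$, the integral over each $p^j\Z_p^\times$ vanishes. When $\delta=0$, we have $\eta_p(x)=\chi^{a+v_p(x)}$ and
\[
\int_{p^j\Z_p}\chi^{v_p(x)}dx=\Big(\frac\chi p\Big)^j\frac{1-1/p}{1-\chi/p}.
\]
Hence
\[
V_p(M)=\chi^ap^m\Big(1-\frac1p\Big)\Big([r]+\sum_{j>k}\lambda(j,m)\chi^jp^{k-j}\Big).
\]
The last sum equals $p^{r-1}/(1-1/p)$, both for odd $p$ and for $p=2$. So $V_p(M)=p^{m-r}\chi^ac_r$, and \eqref{W} is confirmed in all cases.

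Let $K(a,r)$ be the sum over $l$ in \eqref{Vsum}, and agree that terms with a negative index are zero. Then $K$ is determined by the recursion
\[
K(a,r)-pK(a-1,r-1)=\lambda(a,r)h_r.
\]
We must show that $K(a,r)=\sum_{i=0}^rW(a,i)$. For this it suffices that
\[
W(a,r)-pW(a-1,r-1)=\lambda(a,r)h_r-\lambda(a,r-1)h_{r-1},\qquad a,r\ge0.
\]
For $r=0$ both sides equal $\chi^a$. For $r\ge1$ we substitute \eqref{lam}, \eqref{hm} and \eqref{W}, and find that both sides equal
\[
\begin{cases}
p^r(1-\chi/p)\lambda(a,r),& a\le2r-2,\\
-\chi p^{r-1}h_{r-1},& a=2r-1,\\
\chi^a(c_r-\chi pc_{r-1}),& a\ge2r,\ \chi\ne0,\\
p^r[r],& a=2r,\ \chi=0,\\
0,& a>2r,\ \chi=0.
\end{cases}
\]
This proves the lemma.

We now insert \eqref{prod} in \eqref{prim}, with the same set $\mathcal P$ for every $i$. The factors $U_p(M/i^2)$ and $V_p(M/i^2)$ depend on $i$ only through $v_p(i)$. So $4T(M)$ is given by the right side of \eqref{prod}, with $U_p$ and $V_p$ replaced by the sums \eqref{Usum} and \eqref{Vsum}. We multiply out and use \eqref{hm}.

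Since $w$ is odd, the first product gives the first sum in \eqref{ident}. The second product contains \eqref{Vsum} for $p=2$. It vanishes if $F$ is odd, that is, if $M\equiv1,2\pmod4$. Otherwise $-M=D(F/2)^2$ and $r=v_p(F/2)$ for all $p$. We then obtain the second sum in \eqref{ident}, whose factor $2$ is the value of $p^{m-r}$ at $p=2$. This proves \eqref{ident}. Taking $w=1$ and using \eqref{gauss}, we get \eqref{ident2}.

Let us see how \eqref{sgen} is recovered. Let $S$ be odd and square free, and take $N=2S$. The form $B+2Sz^2$ arises from $G=\adj(B)\oplus(1)$, so $\mathcal G(2S)$ contains the $2^{\omega(S)}$ genera of the $S$-genus. If $G$ has an odd diagonal entry, its genus is determined by the signs $\epsilon(f,p)$ with $p|S$, by the classification in \cite[Chapter 15]{CS}. So these $G$ give exactly the $S$-genus. If $G$ has even diagonal, then $\adj(G)$ takes only values $\equiv0,3\pmod4$, and it contributes nothing to \eqref{ident2}. For the twisted identity, let $w|\gcd(S,M)$ and $M\equiv1,2\pmod4$. Only the term $e=1$, $l=w$ of the first sum in \eqref{ident} can survive, and the right side becomes $wH(4M/w^2)$.

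We end with an example in which $N$ is not square free. Write $(a,b,c,d,e,f)(M)$ for the number of representations of $M$ by $ax^2+by^2+cz^2+dyz+ezx+fxy$. The set $\mathcal G(9)$ has four classes, two of them imprimitive. For $M\equiv1,2\pmod4$, identity \eqref{ident2} reads
\[
\begin{split}
r_3(M)+9r_3\Big(\frac M9\Big)&=3(1,9,9,0,0,0)(M)+6(2,5,9,0,0,2)(M)\\
&\quad+3(3,3,9,0,0,0)(M)+2(3,6,6,6,0,0)(M).
\end{split}
\]

\begin{thebibliography}{99}

\bibitem{BCE} P. T. Bateman, S. Chowla, P. Erd\H os, \emph{Remarks on the size of $L(1,\chi)$}, Publ. Math. Debrecen \textbf{1} (1950), 165--182.

\bibitem{BHJ} A. Berkovich, J. Hanke, W. C. Jagy, \emph{A proof of the $S$-genus identities for ternary quadratic forms}, Ramanujan J. \textbf{29} (2012); arXiv:1010.1926.

\bibitem{BJ} A. Berkovich, W. C. Jagy, \emph{Ternary quadratic forms, modular equations and certain positivity conjectures}, in: The Legacy of Alladi Ramakrishnan in the Mathematical Sciences, Springer, 2010; arXiv:0906.2848.

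\bibitem{BeY} A. Berkovich, H. Yesilyurt, \emph{New identities for $7$-cores with prescribed BG-rank}, Discrete Math. \textbf{308} (2008), 5246--5259.

\bibitem{Bl} V. Blomer, \emph{Ternary quadratic forms, and sums of three squares with restricted variables}, in: Anatomy of Integers, CRM Proc. Lecture Notes \textbf{46}, Amer. Math. Soc., 2008.

\bibitem{Ci} B. A. Cipra, \emph{On the Niwa--Shintani theta-kernel lifting of modular forms}, Nagoya Math. J. \textbf{91} (1983), 49--117.

\bibitem{CS} J. H. Conway, N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{Du} W. Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. \textbf{92} (1988), 73--90.

\bibitem{Gau} C. F. Gauss, \emph{Disquisitiones Arithmeticae}, 1801, Articles 278--292.

\bibitem{Iw} H. Iwaniec, \emph{Fourier coefficients of modular forms of half-integral weight}, Invent. Math. \textbf{87} (1987), 385--401.

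\bibitem{IK} H. Iwaniec, E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{KKV} B. Kane, D. Kim, S. Varadharajan, \emph{Explicit class number formulas for Siegel--Weil averages of ternary quadratic forms}, arXiv:2203.16431.

\bibitem{Kn} M. Kneser, \emph{Darstellungsma\ss e indefiniter quadratischer Formen}, Math. Z. \textbf{77} (1961), 188--194.

\bibitem{LSZ} Y. Li, N.-P. Skoruppa, H. Zhou, \emph{Eichler orders and Jacobi forms of squarefree level}, J. Number Theory \textbf{236} (2022).

\bibitem{LWZ} Y. Luo, T. Wang, H. Zhou, \emph{Ternary quadratic genera and generalized Hurwitz class numbers via quaternion orders}, arXiv:2611.12528.

\bibitem{LZ} Y. Luo, H. Zhou, \emph{The classification and representations of positive definite ternary quadratic forms of level $4N$}, arXiv:2402.17443.

\bibitem{OM} O. T. O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.

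\bibitem{Ric} R. Richard, \emph{A two-dimensional arithmetic Andr\'e--Oort problem}, arXiv:1808.07900.

\bibitem{SP1} R. Schulze-Pillot, \emph{Thetareihen positiv definiter quadratischer Formen}, Invent. Math. \textbf{75} (1984), 283--299.

\bibitem{SP2} R. Schulze-Pillot, \emph{Darstellungsma\ss e von Spinorgeschlechtern tern\"arer quadratischer Formen}, J. Reine Angew. Math. \textbf{352} (1984), 114--132.

\bibitem{Sh} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. \textbf{97} (1973), 440--481.

\bibitem{Wa1} F. Waibel, \emph{Fourier coefficients of half-integral weight cusp forms and Waring's problem}, Ramanujan J. \textbf{47} (2018).

\bibitem{Wa2} F. Waibel, \emph{Uniform bounds for norms of theta series and arithmetic applications}, arXiv:2012.04311.

\bibitem{Zag} D. Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, in: Modular Functions of One Variable VI, Lecture Notes in Math. \textbf{627}, Springer, 1977, 105--169.

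\end{thebibliography}

\end{document}
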